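\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dagBT}{\textsc{DAG\-Max\-Binary\-Tree}\xspace}
\newcommand{\undBT}{\textsc{Undir\-Max\-Binary\-Tree}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\DTIME}{\mathbf{DTIME}}

\title{A Short Proof of the Inapproximability of\\ the Maximum Binary Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandrasekaran, Grigorescu, Istrate, Kulkarni, Lin and Zhu on the hardness of approximating the \emph{maximum binary tree problem} (MBT) in directed acyclic graphs (DAGs). The proof is a direct reduction from gap 3-SAT: we stack copies of one gadget and count how many vertices of each level a binary tree can reach. It gives all three parts of their theorem, including the bound $\exp(-C\log n/\log\log n)$ for every constant $C$.

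The same stacking applies to undirected graphs. There it improves the known bound from $\exp(-O(\log^{0.63}n))$ to $\exp(-O(\log^{1-\eps}n))$ under the same assumption.
\end{abstract}

\section{Introduction}

The maximum binary tree problem asks for a binary tree with as many vertices as possible inside a given graph. It was introduced by Chandrasekaran, Grigorescu, Istrate, Kulkarni, Lin and Zhu \cite{CGIKLZ}, who had two motivations. The problem is what longest path becomes when the degree bound is raised from two to three. It also contains the longest heapable subsequence problem \cite{BHMZ} as a special case.

Longest path is easy in DAGs. The main theorem of \cite{CGIKLZ} says that MBT in DAGs is hard even to approximate, and a companion theorem gives a weaker bound in undirected graphs. In this work we derive both theorems by a direct counting argument. We do not revisit the algorithmic results of that paper.

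\subsection{Related work}

The proofs in \cite{CGIKLZ} are the only earlier proofs of these theorems that we know. They follow the plan of Karger, Motwani and Ramkumar \cite{KMR} for longest path. A graph squaring operation turns a constant-factor approximation into an approximation scheme, and a separate reduction excludes such a scheme. DAGs and undirected graphs need different squaring operations, and the two reductions start from maximum $3$-colorable subgraph and from TSP$(1,2)$. Later work by the same authors \cite{CGIKLZ2} concerns parameterized algorithms. Strong lower bounds for directed Steiner tree, where cost is limited in place of degree, were recently given by Hajiaghayi and Yun \cite{HY}.

Several of our ingredients are standard. Encoding local assignments as sets that intersect when the assignments conflict goes back to the conflict graph of Feige et al.\ \cite{FGLSS}, and is the usual route to hardness of set packing \cite{HSS,LST}. Davies, Guruswami and Ren \cite{DGR} apply such an encoding to the formulas that we use. Lowering soundness with an expander is classical; see Alon, Feige, Wigderson and Zuckerman \cite{AFWZ}. Recursive composition along a tree was used by Halperin and Krauthgamer \cite{HK} for group Steiner tree. From \cite{CGIKLZ} we take the idea of encoding a choice by the two children that a vertex keeps, and of passing that choice on along a path.

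\subsection{Our contributions}

\noindent\textbf{Directed graphs.} Our main contribution is a simpler proof of the following theorem.

\begin{theorem}[Theorem 1.1 of \cite{CGIKLZ}]\label{thm:dag}
The following hold for \dagBT on graphs with $n$ vertices.
\begin{enumerate}
\item A polynomial-time constant-factor approximation implies $\PP=\NP$.
\item A polynomial-time $\exp(-O(\log n/\log\log n))$-approximation implies that $\NP\subseteq\DTIME(\exp(O(n^{\eta})))$ for every $\eta>0$, and in particular for $\eta=1/2$.
\item For every $\eps\in(0,1]$, a quasi-polynomial-time $\exp(-O(\log^{1-\eps}n))$-approximation implies $\NP\subseteq\DTIME(\exp(\log^{O(1/\eps)}n))$.
\end{enumerate}
\end{theorem}

Values $\eps>1$ are covered by the case $\eps=1$. The inclusions in items 2 and 3 contradict the Exponential Time Hypothesis. Recent preprints report a refutation of that hypothesis (see \cite{MIT}), so we state the inclusions themselves, which say much more than its failure.

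\medskip
\noindent\textbf{Undirected graphs.} Theorem 1.2 of \cite{CGIKLZ} is the next statement with exponent $\log_32-\eps$ in place of $1-\eps$. The new exponent matches the one proved for longest path in \cite{KMR}.

\begin{theorem}\label{thm:undir}
Items 1 and 3 of Theorem \ref{thm:dag} also hold for \undBT.
\end{theorem}

\subsection{Proof techniques}

From a formula we build a graph arranged in levels, each $B$ times as large as the one above it, for a constant $B$. If the formula is satisfiable, a binary tree reaches every level in full. In any binary tree, a vertex of one level has at most $B$ descendants in the next, and the vertices with exactly $B$ describe consistent local assignments. If the formula is far from satisfiable, such vertices make up only a small fraction $\beta$ of their level. The fraction of a level that the tree reaches therefore decays geometrically towards $\beta$. A constant number of levels gives any desired constant gap, in a graph of linear size. Stacking that graph $k$ times raises the gap to the $k$th power, and the three items are three choices of $k$.

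Copies meet only at their top and bottom vertices, so each stack is analyzed by a one-line recurrence. This replaces the two squaring operations of \cite{CGIKLZ}, the procedures that recover a tree from a squared graph, and the passage through approximation schemes. The only hardness result we use is the PCP theorem for formulas with bounded occurrences. We also use explicit expanders, which are needed only for item 2 (see Remarks \ref{rem:size} and \ref{rem:noexp}).

\subsection{Organization}

Section \ref{sec:dag} proves Theorem \ref{thm:dag}, and Section \ref{sec:undir} proves Theorem \ref{thm:undir}. Section \ref{sec:open} lists two open problems.

\subsection{Preliminaries}

\paragraph{MBT in directed graphs.} As in \cite{CGIKLZ}, arcs point from child to parent. A \emph{binary tree} rooted at $r$ is a subgraph that is a tree, has all arcs directed towards $r$, and has in-degrees at most $2$. In \dagBT we are given a DAG $G$ and a root $r$, and we seek such a tree with the most vertices. We write $OPT(G)$ for this number. An $\alpha$-approximation returns a tree with at least $\alpha\cdot OPT(G)$ vertices.

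\paragraph{MBT in undirected graphs.} Here a binary tree is any subtree of maximum degree at most $3$, and \undBT asks for one with the most vertices. No root is specified.

\paragraph{Formulas and expanders.} A \emph{formula} is a CNF formula in which each clause has three distinct variables and each variable occurs in five clauses. We number its clauses by $[m]=\{1,\dots,m\}$. We always assume that $m$ exceeds a suitable constant, since smaller formulas can be solved by brute force. We use two published results. The first is a standard form of the PCP theorem \cite{AS,ALMSS}.

\begin{theorem}[Proposition 2.1.2 of \cite{Feige}]\label{thm:pcp}
For some constant $\delta>0$, it is $\NP$-hard under polynomial-time many-one reductions to distinguish satisfiable formulas from formulas in which every assignment falsifies at least $\delta m$ clauses.
\end{theorem}

We call formulas of the second kind \emph{far}.

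\begin{theorem}[\cite{Alon,AC}]\label{thm:exp}
For every $\beta>0$ there is a $\Delta$ such that, for all large $m$, one can construct in polynomial time a $\Delta$-regular graph on $[m]$ with the following property. If $U,F\subseteq[m]$ both have size at least $\beta m$, then some vertex of $U$ has a neighbor in $F$.
\end{theorem}

This is the expander mixing lemma \cite{AC} applied to the graphs of \cite{Alon}. Their nontrivial eigenvalues have absolute value at most $2\sqrt{\Delta-1}+1$, which is less than $\beta\Delta$ for large $\Delta$.

\section{Hardness results for DAGs}\label{sec:dag}

\subsection{Stacking}

A \emph{$(p,q)$-gadget} is a DAG with $p$ designated sinks, its \emph{top} vertices, and $pq$ other designated vertices that are sources, its \emph{bottom} vertices. A \emph{forest} of the gadget is a set of vertex-disjoint binary trees rooted at top vertices. The gadget is \emph{complete} if some forest contains every bottom vertex. If $p=1$, we take the top vertex as the root.

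\begin{definition}
Let $X$ be a $(p,q)$-gadget. The \emph{stack} $X^d$ has disjoint levels $L_0,\dots,L_d$, where $L_i$ consists of $pq^i$ vertices. For each $i<d$, split each of $L_i$ and $L_{i+1}$ into $q^i$ groups of equal size. For each $j\le q^i$, add a copy of $X$ whose top is the $j$th group of $L_i$, whose bottom is the $j$th group of $L_{i+1}$, and whose other vertices are new.
\end{definition}

The stack is a $(p,q^d)$-gadget with top $L_0$ and bottom $L_d$. If $X$ is complete then so is $X^d$, by using the same forest in every copy. Conversely, a forest of $X^d$ restricts to a forest of each copy, because a non-top vertex of a copy has all its outgoing arcs in that copy.

\begin{lemma}\label{lem:stack}
Let $H$ be a $(1,M)$-gadget with $g$ vertices. Then $H^k$ has between $M^k$ and $g^k$ vertices. If $H$ is complete, then $OPT(H^k)\ge M^k$. If every forest of $H$ contains at most $b$ bottom vertices, where $b\ge2$, then $OPT(H^k)\le(2g/b)\,b^k$.
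\end{lemma}
\begin{proof}
The last level has $M^k$ vertices, and each new row of copies multiplies the number of vertices by at most $g$. This gives the first two claims. In the last case, a tree contains at most $b^i$ vertices of $L_i$, by induction on $i$. It meets only the copies whose top it contains, so its size is at most $g(1+b+\dots+b^{k-1})\le2gb^{k-1}$.
\end{proof}

\subsection{The gadget}

A \emph{fan} over a set of vertices $Y=\{y_1,\dots,y_t\}$ is a path $f_1\leftarrow\dots\leftarrow f_t$ of new vertices, together with the arcs $y_j\to f_j$. Its \emph{head} is $f_1$, and to \emph{attach} the fan to a vertex $u$ is to add the arc $f_1\to u$. The path together with any subset of $Y$ is a binary tree rooted at the head.

Fix a constant $\beta\in(0,\delta]$. Given a formula $\varphi$, put the graph of Theorem \ref{thm:exp} on its clauses. For $u\in[m]$, let $V_u$ be the set of variables in the $\Delta$ clauses adjacent to $u$. A \emph{label} for $u$ is an assignment $a:V_u\to\{0,1\}$ that satisfies these clauses. Let $Q$ be the set of ordered triples $(x,u,v)$ with $x\in V_u\cap V_v$, where $u=v$ is allowed. For a label $a$ for $u$, put
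\[
S(u,a)=\{(x,u,v)\in Q: a(x)=1\}\ \cup\ \{(x,v,u)\in Q: a(x)=0\}.
\]
The size of this set is $D_u=\sum_{x\in V_u}|\{v:x\in V_v\}|$, which does not depend on $a$ and lies between $1$ and $3\Delta\cdot5\Delta$. Let $B=30\Delta^2+1$, so that $2D_u<B$. For each $u$, let $P_u$ be a set of $B-D_u$ new elements.

The gadget $X$ has top $[m]$ and bottom $Q\cup P_1\cup\dots\cup P_m$. To each top vertex $u$ we attach a fan over $P_u$ and, for every label $a$ for $u$, a fan over $S(u,a)$. Since $|Q|=\sum_uD_u$, this is an $(m,B)$-gadget. It has $O(m)$ vertices, since each $u$ has at most $2^{3\Delta}$ labels.

\begin{lemma}\label{lem:gadget}
If $\varphi$ is satisfiable, then $X$ is complete. If $\varphi$ is far, then a forest of $X$ with $s$ trees contains at most $(B-1)s+\beta m$ bottom vertices.
\end{lemma}
\begin{proof}
Let $a$ satisfy $\varphi$, and let $a_u$ be its restriction to $V_u$. The sets $S(u,a_u)$ partition $Q$: the triple $(x,u,v)$ lies only in the set of $u$ if $a(x)=1$, and only in the set of $v$ if $a(x)=0$. So the fans over $P_u$ and $S(u,a_u)$, for all $u$, give a forest containing every bottom vertex.

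Now let $\varphi$ be far. A tree rooted at $u$ uses at most two fans. Since $2D_u<B$, it has at most $B$ bottom vertices, and it has exactly $B$ only if they form a set $P_u\cup S(u,a_u)$ for some label $a_u$. Let $U$ be the set of roots of the trees in the forest that have exactly $B$. It suffices to show that $|U|<\beta m$.

The labels $a_u$ for $u\in U$ agree on common variables, since $a_u(x)=1$ and $a_v(x)=0$ would put $(x,u,v)$ in two disjoint trees. Extend them to an assignment of all variables. It falsifies at least $\delta m\ge\beta m$ clauses, and none of these has a neighbor in $U$. Hence $|U|<\beta m$ by Theorem \ref{thm:exp}.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:gap}
For every rational $\gamma\in(0,1)$ there is a constant $A$ with the following property. Given a formula $\varphi$ with $m$ clauses and an integer $k\ge1$, one can construct an integer $M$ and a rooted DAG $G$ with $N$ vertices, in time polynomial in $N$, such that
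\begin{itemize}
\item $k\le\ln N\le2k\ln m$;
\item if $\varphi$ is satisfiable, then $OPT(G)\ge M^k$;
\item if $\varphi$ is far, then $OPT(G)\le A\gamma^kM^k$.
\end{itemize}
\end{lemma}
\begin{proof}
Build $X$ with $\beta=\min\{\delta,\gamma/2\}$, and choose a constant $d$ with $(1-1/B)^d\le\beta$. Let $H$ be $X^d$ together with a fan over its top, and make the head of this fan the only top vertex. Then $H$ is a $(1,M)$-gadget with $M=B^dm$ and with $g=O(m)$ vertices. It is complete if $\varphi$ is satisfiable.

Suppose that $\varphi$ is far, and let a forest of $H$ contain a fraction $\rho_i$ of level $L_i$ of $X^d$. Sum the bound of Lemma \ref{lem:gadget} over the $B^i$ copies between $L_i$ and $L_{i+1}$, and divide by $|L_{i+1}|=B^{i+1}m$. This gives
\[
\rho_{i+1}\le\Bigl(1-\frac1B\Bigr)\rho_i+\frac\beta B,
\qquad\text{and hence}\qquad
\rho_d\le\beta+\Bigl(1-\frac1B\Bigr)^d\le\gamma .
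\]
Now take $G=H^k$ and apply Lemma \ref{lem:stack} with $b=\gamma M$. The ratio $2g/b$ is at most a constant $A$. The bounds on $N$ follow from $m\le M\le g\le m^2$, which holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
Fix a language in $\NP$. Theorem \ref{thm:pcp} maps an input of length $n$ to a satisfiable or far formula with $m\le n^c$ clauses, where $c$ depends only on the language. Run an $e^{-h(N)}$-approximation on the graph of Lemma \ref{lem:gap}. Provided that
\begin{equation}\label{eq:cond}
h(N)+\ln A<k\ln(1/\gamma),
\end{equation}
its output has more than $A\gamma^kM^k$ vertices exactly when the formula is satisfiable. It remains to choose $\gamma$ and $k$. Below, $C$ is an arbitrary positive constant.
\begin{enumerate}
\item Let $h(N)=C$. Take any $\gamma$. Then \eqref{eq:cond} holds for a large constant $k$, and $N$ is polynomial in $n$.

\item Let $h(N)=C\ln N/\ln\ln N$. Take $k=\lceil m^{\eta/(2c)}\rceil$. Then
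\[
h(N)\le\frac{2Ck\ln m}{\ln k}\le\frac{4cC}{\eta}\,k .
\]
Choose $\gamma$ with $\ln(1/\gamma)\ge4cC/\eta+1$, so that \eqref{eq:cond} holds for large $m$. The running time is $\exp(O(n^{\eta/2}\log n))\le\exp(O(n^\eta))$.

\item Let $h(N)=C(\ln N)^{1-\eps}$. Take any $\gamma$ and $k=\lceil(\ln m)^{1/\eps}\rceil$. Then $\ln N\le2k^{1+\eps}$, so $h(N)\le2Ck^{1-\eps^2}=o(k)$, and \eqref{eq:cond} holds for large $m$. As $\ln N\le\log^{O(1/\eps)}n$, the running time is $\exp(\log^{O(1/\eps)}n)$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rem:size}
Item 2 relies on the fact that the exponent in $N\le m^{2k}$ does not grow as $\gamma$ shrinks. The argument in the arXiv version of \cite{CGIKLZ} obtains a $\frac12e^{-4C}$-approximation in time $\exp(O(\sqrt n))$ on $n$-vertex graphs, and then invokes item 1. For that factor, however, repeated squaring produces hard instances with $n=m^{\Omega(C)}$ vertices. The resulting time bound is not subexponential in $m$ when $C$ is large. Lemma \ref{lem:gap} supplies the size bound that this step needs.
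\end{remark}

\section{Hardness results for undirected graphs}\label{sec:undir}

An \emph{undirected binary tree} in a DAG is a binary tree of the underlying undirected graph. Every directed binary tree is one, so only the upper bounds need new proofs.

\subsection{Stacking}

\begin{lemma}\label{lem:ustack}
Let $H$ be a $(1,M)$-gadget with $g$ vertices in which every undirected binary tree contains at most $b$ bottom vertices, where $b\ge2$. Then every undirected binary tree $T$ in $H^k$ has at most $(2g/b)\,b^k$ vertices.
\end{lemma}
\begin{proof}
We may assume that $T$ has an edge. The copies of $H$ are glued at cut vertices, in the pattern of a rooted tree with $k$ levels. Call a copy \emph{used} if it contains an edge of $T$. Since $T$ is connected, the used copies form a subtree of this pattern, and $T$ meets each of them in an undirected binary tree. So each used copy has at most $b$ used children, and at most $1+b+\dots+b^{k-1}\le2b^{k-1}$ copies are used.
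\end{proof}

\subsection{The gadget}

Given a formula $\varphi$ with variables $x_1,\dots,x_t$ and $m$ clauses, we build a gadget $H$ as follows.
\begin{enumerate}
\item Create a path $s_1\leftarrow\dots\leftarrow s_t$, called the \emph{spine}. The top vertex is $s_1$.
\item For each clause, create a vertex with arcs from two bottom vertices of its own.
\item For each of the literals $x_i$ and $\neg x_i$ that occurs in $\varphi$, attach to $s_i$ a fan over the clauses that contain it.
\end{enumerate}
This is a $(1,2m)$-gadget with $t+6m\le7m$ vertices.

\begin{lemma}\label{lem:ugadget}
If $\varphi$ is satisfiable, then $H$ is complete. If $\varphi$ is far, then every undirected binary tree $T$ in $H$ misses at least $\delta m/12$ bottom vertices.
\end{lemma}
\begin{proof}
Given a satisfying assignment, take the spine and the paths of the fans of true literals. Join each clause to one of these paths, and add all bottom vertices. This shows that $H$ is complete.

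Now let $\varphi$ be far, and let $T$ miss $\ell$ bottom vertices. We may assume that $T$ contains at least three bottom vertices, so that each clause in $T$ is adjacent in $T$ to the path of some fan. Delete the bottom vertices from $T$, which leaves a tree. A clause with $j$ missing bottom vertices now has degree at most $j+1$, so deleting it adds at most $j$ components. Deleting all the clauses therefore leaves a graph $F$ with at most $\ell+1$ components.

Call $x_i$ \emph{bad} if $F$ meets the fans of both $x_i$ and $\neg x_i$. We charge each bad $x_i$ to a component of $F$. If $s_i$ is adjacent in $F$ to both heads, then it has at most one spine neighbor in $F$. It is then the first or last spine vertex of its component, and we charge that component. Otherwise some component lies inside one of the two fans, and we charge that one. No component is charged more than twice, so at most $2(\ell+1)$ variables are bad.

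Set $x_i$ true exactly when $F$ meets the fan of the literal $x_i$. This satisfies every clause in $T$ that has no bad variable. At most $\ell/2$ clauses lie outside $T$, and at most $10(\ell+1)$ clauses have a bad variable. Hence $\delta m\le11\ell+10$, which gives $\ell\ge\delta m/12$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undir}]
Let $M=2m$, and fix a rational $\gamma$ with $1-\delta/24\le\gamma<1$. By Lemmas \ref{lem:stack}, \ref{lem:ustack} and \ref{lem:ugadget}, the undirected graph underlying $H^k$ has the three properties in Lemma \ref{lem:gap}, for this $\gamma$ and $A=7/\gamma$. The proofs of items 1 and 3 of Theorem \ref{thm:dag} work with any one value of $\gamma$, so they apply unchanged.
\end{proof}

\begin{remark}\label{rem:noexp}
The graph $H^k$ of this section is a DAG, and the large tree in the satisfiable case is directed. So this gadget also proves items 1 and 3 of Theorem \ref{thm:dag}, with no use of Theorem \ref{thm:exp}.
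\end{remark}

\section{Conclusion and Open Problems}\label{sec:open}

We obtained the inapproximability of MBT in DAGs, and a stronger bound than was known in undirected graphs, by stacking gadgets for 3-SAT. Two questions remain.

\medskip
\noindent\textbf{Undirected graphs.} Does item 2 of Theorem \ref{thm:dag} hold for \undBT? The proof of Lemma \ref{lem:gadget} uses directions, since an undirected tree can cross from one fan to another through a bottom vertex.

\medskip
\noindent\textbf{Polynomial factors.} The authors of \cite{CGIKLZ} ask whether directed MBT is hard to approximate within $1/n^{1-\eps}$. We do not know whether \dagBT is hard within $n^{-c}$ even for one constant $c>0$. Our last stacking step pays a polynomial factor in size for each constant factor in the gap, so it does not reach this range.

\end{document}
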